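\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{THE SUPERFLUID TRANSITION OF THE UNITARY FERMI GAS:\\
RIGOROUS CONSTRAINTS ON ITS TEMPERATURE AND ORDER}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a balanced gas of spin 1/2 fermions at unitarity in 3D can be
superfluid only if $P\ge 4.58\,T/\lambda^3$ and $n\lambda^3\ge 2.4$, where
$\lambda$ is the thermal wavelength. Hence $T_c\le 0.733\,\eps_F$. We also
prove that the gas has no ordinary first-order transition at any $T>0$.
The derivation is non-perturbative, holds in infinite volume, and uses no
simulation data. It assumes only that the equation of state has a
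zero-range limit.
\end{abstract}
\maketitle

\section{Introduction}

A Fermi gas is unitary when its interaction has negligible range and
infinite scattering length. Its thermodynamics then depends only on the
ratio of the temperature $T$ to the Fermi energy $\eps_F$~\cite{ho}.
Bulgac, Drut and Magierski simulated this gas on lattices of up to $10^3$
sites and estimated $T_c/\eps_F=0.23(2)$~\cite{bdm}. Later simulations gave
$0.152(7)$~\cite{bur}, at most $0.15(1)$~\cite{bdm2}, $0.171(5)$~\cite{gw}
and $0.16(1)$~\cite{jga}, and experiment gives $0.167(13)$~\cite{ku}. These
values are inferred from finite systems, and none is a proven bound. The
observed transition is continuous. Self-consistent ladder theory makes it
weakly first order, which is regarded as an artefact~\cite{hau}.

Much less has been proved. Upper bounds on $T_c$ are known for 2D Fermi
gases~\cite{hvr} and for dilute Bose gases~\cite{su}, but those arguments
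do not cover the 3D unitary gas. Its stability for all particle numbers is
a recent result of Goto~\cite{goto}. Rayudu et al.\ proved a Lee--Yang
theorem for the attractive Hubbard model in a pairing field~\cite{ly}. That
theorem puts the zeros of the partition function on the imaginary axis. To
exclude superfluidity one must also keep them away from the origin, under
conditions that survive the zero-range limit. We do this below.

We use a periodic cubic lattice of spacing $l$ and volume $V$, with
\begin{equation}
H=\sum_{k,\sigma}\eps_k n_{k\sigma}-U\sum_x n_{x\up}n_{x\dn},\qquad
\eps_k=\frac{\hbar^2k^2}{2m},\qquad U=\frac{g}{l^3},\qquad
\frac1g=\int_k\frac1{2\eps_k}.
\end{equation}
Here $\int_k$ stands for $\int d^3k/(2\pi)^3$ over the Brillouin zone. Let
\[
Z(h)=\Tr e^{-(H-\mu N-hQ)/T},\qquad Q=\sum_x(c_{x\dn}c_{x\up}+{\rm h.c.}).
\]
We call the gas superfluid at $(\mu,T)$ if $\lim_{V\to\infty}V^{-1}\ln Z(h)$
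has a positive right derivative at $h=0$. Long-range order of the pair field
implies this property~\cite{kt}.

Let $P_l(\mu,T)$ be the infinite-volume pressure at $h=0$. We take as given
that $P_l$ has a limit $P$ as $l\to0$. This is the universality that defines
the unitary gas, and it is also used in Ref.~\cite{bdm}. The limit is convex
and, by dimensional analysis, homogeneous of degree $5/2$. The particle and
entropy densities $(n,s)$ of equilibrium states are subgradients of $P_l$,
so their limit points are subgradients of $P$. Euler's relation gives, for
every such limit and its energy density $e$,
\begin{equation}\label{virial}
s=\tfrac52P/T-\mu n/T,\qquad e=\tfrac32P .
\end{equation}

\section{Results and Conclusions}

Let $\lambda=(2\pi\hbar^2/mT)^{1/2}$. Our first result concerns the location
of the transition.

\medskip\noindent{\bf Theorem 1.} {\it For all sufficiently small
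$l/\lambda$, every superfluid equilibrium state has
$P_l\ge4.58\,T/\lambda^3$ and $n\lambda^3\ge2.4$. Since
$T/\eps_F=[8/(3\sqrt\pi\,n\lambda^3)]^{2/3}$, the unitary gas has}
\begin{equation}
T_c\le0.733\,\eps_F .
\end{equation}

The second concerns its order. States that differ only in the phase of the
pair field are counted as one phase.

\medskip\noindent{\bf Theorem 2.} {\it If only finitely many phases of the
unitary gas coexist at given $\mu$ and $T>0$, then they all have the same
particle, entropy and energy densities.}
\medskip

The proofs rest on three inequalities. The first says that a superfluid must
have a large pressure, and by Eq.~(\ref{virial}) this requires a large
entropy. The second limits the entropy that a few particles can carry. The
third forces particles into the low-momentum states, where they carry less
of it.

From now on $T=\lambda=1$ and $\xi_k=\eps_k-\mu$. As $l\to0$, $\int_k$
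becomes $(2/\sqrt\pi)\int_0^\infty\sqrt\eps\,d\eps$. All functions of $k$
below are real and even.

\subsection*{A pressure criterion for superfluidity}

\noindent{\bf Lemma 1.} {\it Let $0<h_0<\pi$. The gas is not superfluid if}
\begin{equation}\label{crit}
P_l(\mu)<P_l^*(\mu)\equiv\frac{h_0^2}{g}
+\int_k\ln\Big[2e^{-\xi_k}\Big(1+\cosh\sqrt{\xi_k^2-h_0^2}\Big)\Big].
\end{equation}

The right side is the BCS pressure at the imaginary gap $ih_0$. The first
half of the proof recovers the Lee--Yang property of Ref.~\cite{ly} by
standard arguments for stable polynomials~\cite{ls,br}. The second half is
modelled on the barrier method of Ref.~\cite{mss}.

\medskip\noindent{\it Proof.} Divide imaginary time into $M$ steps of length
$\tau=1/M$. There are $R=MV/l^3$ space-time points $X$. Let
$D=\mathsf S-1+\tau\xi$, where $\mathsf S$ is the antiperiodic time shift.
For diagonal matrices $z,w$ and $u\ge0$ define
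\begin{equation}\label{poly}
p(z,w;u)=(-1)^R\prod_X\big(1-u\,\partial_{z_X}\partial_{w_X}\big)
\det\begin{pmatrix}z&D\\ D^T&w\end{pmatrix}.
\end{equation}
Let $f(y,u)$ be its value when all $z_X$ and $w_X$ equal $y$.

The signed determinant is the free Grassmann integral with pair sources
$iz_X$ and $iw_X$. The operator $-\partial_{z_X}\partial_{w_X}$ inserts the
normal-ordered vertex $n_\up n_\dn$ at $X$. Thus $f(\tau h,\tau U)$ is the
trace of the $M$th power of a transfer matrix
$1-\tau(H-\mu N-ihQ)+O(\tau^2)$. It tends to $Z(ih)$ locally uniformly in
complex $h$.

The polynomial $p$ has degree at most one in each variable. We claim that it
does not vanish when all variables have positive imaginary part. This holds
for the determinant, whose matrix then has positive definite imaginary part.
Suppose it holds for a polynomial $q$. Shifting both $z_X$ and $w_X$ by
$\zeta$ turns $q$ into $q_0+q_1\zeta+q_2\zeta^2$, with $q_0=q$ and
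$q_2=\partial_{z_X}\partial_{w_X}q$. This has no zero with $\im\zeta\ge0$.
If $q_2\ne0$, then $q_0/q_2$ is a product of two numbers in the open lower
half plane, so it is not a nonnegative real number. Hence $q_0-uq_2\neq0$,
and the claim follows by induction.

Now give all variables except $z=z_X$ and $w=w_X$ real values, and write
$p=p_0+p_1z+p_2w+p_3zw$. Its zero in $w$ has
$\im w=(p_0p_3-p_1p_2)\im z/|p_2+p_3z|^2$. The claim and Hurwitz's theorem
therefore give $p_0p_3\le p_1p_2$, that is,
\begin{equation}\label{ray}
p\,\partial_{z_X}\partial_{w_X}p\le\partial_{z_X}p\;\partial_{w_X}p
\end{equation}
at all real points. The polynomial is translation invariant, and each
monomial has equal degrees in $z$ and $w$. So all $2R$ first derivatives
equal $\partial_yf/2R$ on the diagonal. Also
$\partial_up=-\sum_X\partial_{z_X}\partial_{w_X}p$. Wherever $f>0$,
Eq.~(\ref{ray}) yields
\begin{equation}\label{hj}
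\partial_u\ln f\ge-\frac{(\partial_y\ln f)^2}{4R}.
\end{equation}

As a polynomial in $y$, $f$ is even, has only real zeros, and has a leading
coefficient independent of $u$. Moreover $f(0,u)\ge(\det D)^2>0$, since it
is a sum of squared principal minors of $D$ with nonnegative weights. The
smallest positive zero $\rho(u)$ is therefore continuous, and
$0<f(y,u)\le f(0,u)$ for $|y|<\rho(u)$.

At $u=0$ the positive zeros are the singular values of $D$, which are at
least $\tau(\pi-o(1))$. Start at $y_0=\tau h_0<\rho(0)$ and solve
$dy/du=\partial_y\ln f/2R$. By Eq.~(\ref{hj}),
\[
\frac{d}{du}\ln f(y(u),u)\ge R\Big(\frac{dy}{du}\Big)^2 .
\]
Thus $f$ does not decrease along the curve, which never meets $\rho(u)$. The
curve is nonincreasing and cannot cross the solution $y=0$, so it exists for
all $u$. The Schwarz inequality gives
$R(y_0-y(u))^2/u\le\ln[f(0,u)/f(y_0,0)]$.

Put $u=\tau U$, use $\rho(u)>y(u)$, and let $M\to\infty$. By Hurwitz's
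theorem $Z(h)$ has no zeros in the disc
\[
|h|<h_0-\Big[\frac gV\ln\frac{Z(0)}{Z_{\rm free}(ih_0)}\Big]^{1/2}.
\]
As $V\to\infty$ the radius tends to $h_0-[h_0^2-g(P_l^*-P_l)]^{1/2}$, which
is positive under Eq.~(\ref{crit}). On a smaller disc the analytic functions
$V^{-1}\ln[Z(h)/Z(0)]$ have real parts bounded above, so they form a normal
family. Their limit is analytic and even, and its derivative at $h=0$
vanishes. $\square$

\subsection*{A bound on partition functions}

For a function $\phi_k$, let $\phi_x$ be the real orbital obtained by
applying this Fourier multiplier to the orbital at site $x$. Write
$n_\sigma(\phi_x)=c^\dagger_\sigma(\phi_x)c_\sigma(\phi_x)$ and
\begin{equation}
H'=\sum_{k,\sigma}\xi'_kn_{k\sigma}-U\sum_xn_\up(\phi_x)\,n_\dn(\phi_x).
\end{equation}

\noindent{\bf Lemma 2.} {\it Let $\phi_k>0$ and $\eta_k>0$ satisfy
$(g/V)\sum_k\phi_k^4/2\eta_k\le1$. Then for any $\xi'_k$ and $\beta>0$,}
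\begin{equation}\label{trace}
\Tr e^{-\beta H'}\le\prod_k
\Big[1+2e^{-\beta\xi'_k}+e^{-2\beta(\xi'_k-\eta_k)}\Big].
\end{equation}

For $\phi=1$ and $\xi'=\eta$, the limit $\beta\to\infty$ is the lattice
stability bound of Ref.~\cite{goto}. The pair wave function $G$ below is the
one used there, with a form factor added.

\medskip\noindent{\it Proof.} Let $H_\eta$ be $H'$ with $\xi'$ replaced by
$\eta$, and let $a=e^{-\beta(\xi'-\eta)}$. In the Trotter formula for
$e^{-\beta H_\eta}$ write
\[
1+\tau U n_\up(\phi_x)n_\dn(\phi_x)=
\mathbb E\,[1+\sigma n_\up(\phi_x)][1+\sigma n_\dn(\phi_x)],
\]
with independent, equally likely signs in $\sigma=\pm\sqrt{\tau U}$. The
Golden--Thompson inequality then gives
\[
\Tr e^{-\beta H'}\le\lim_{\tau\to0}\mathbb E\det(1+aB)^2 .
\]
Here $B$ is the product of the real one-body matrices $e^{-\tau\eta}$ and
$1+\sigma\phi_x\phi_x^T$.

For a real rectangular matrix $Y$ and vectors $b,q$ we have
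\begin{equation}\label{step}
\mathbb E\det\big[(Y+\sigma bq^T)(Y+\sigma bq^T)^T\big]
\le\det\big[YY^T+\sigma^2|q|^2bb^T\big].
\end{equation}
By continuity and a change of basis it suffices to take $YY^T=1$. The left
side is then $1+\sigma^2[|b|^2|q|^2+(b\cdot Yq)^2-|b|^2|Yq|^2]$, and the
Schwarz inequality applies.

Let $G=\phi^2/2\eta$ and write $1+aB=(1,a)\,(1\oplus B)\,(1,1)^T$. Each
random factor enters as a rank-one perturbation. Apply Eq.~(\ref{step}) to
these factors in turn, beginning with the one next to $G$. This gives
\begin{equation}\label{jensen}
\mathbb E\det\big[(1+aB)G(1+aB)^T\big]
\le\det\mathbb E\big[(1+aB)G(1+aB)^T\big].
\end{equation}
As $\tau\to0$ we have $\mathbb EB\to e^{-\beta\eta}$ and
$\mathbb E\,BGB^T\to e^{\beta\mathcal L}G$, where
\[
\mathcal LG=-\eta G-G\eta+U\sum_x(\phi_x^TG\phi_x)\,\phi_x\phi_x^T
=\phi^2\Big[\frac gV\sum_k\frac{\phi_k^4}{2\eta_k}-1\Big]\le0 .
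\]
The semigroup $e^{\beta\mathcal L}$ preserves positive matrices, so
$e^{\beta\mathcal L}G\le G$. Dividing Eq.~(\ref{jensen}) by $\det G$ leaves
the bound $\det(1+2ae^{-\beta\eta}+a^2)$. $\square$

\medskip
The hypothesis of Lemma 2 holds for small $l$ and large $V$ whenever
$\int_k(\phi^4/\eta-1/\eps)<0$ in the zero-range limit. At energies
$\eps\ge\eps_1$ we shall take $\phi=1$ and define $\eta\ge\eta_1$ by
\begin{equation}\label{tail}
\eps=\eta-d+t\ln(\eta/\eta_1),\qquad d=\eta_1-\eps_1,\qquad t=1/\beta .
\end{equation}
Change variables from $\eps$ to $\eta$, and use
$(\eps-\eta)/\sqrt\eps\le(\eps-\eta)/\sqrt\eta$ and
$\sqrt\eps\le(\eps+\eta)/2\sqrt\eta$. In the zero-range limit,
\begin{align}
\int_{k:\,\eps>\eps_1}\Big(\frac1\eta-\frac1\eps\Big)&\le
\frac{2}{\sqrt{\pi\eta_1}}
\Big[4t-2d+\frac t{\eta_1}\Big(\frac{4t}9-\frac{2d}3\Big)\Big],\label{t1}\\
\int_{k:\,\eps>\eps_1}\frac1{\eta^2}&\le\frac{2}{\sqrt{\pi\eta_1}}
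\Big[2+\frac1{\eta_1}\Big(\frac{8t}9-\frac d3\Big)
+\frac t{\eta_1^2}\Big(\frac{2t}{25}-\frac d5\Big)\Big].\label{t2}
\end{align}
For $t=1$, $\eps_1=0$ and $\eta_1=2$ the first bound is negative. Lemma 2
with $\xi'=\xi$ then gives, for small $l$,
\begin{equation}\label{crude}
P_l\le\int_k\Big(2e^{-\xi}+\frac{4e^{4+2\mu}}{\eta^2}\Big)
\le2e^\mu+354\,e^{2\mu}.
\end{equation}

\subsection*{The occupation of low momenta}

Lemma 2 bounds the entropy of any state. The next inequality holds
specifically in the Gibbs state of $H$, with $n_k=\langle n_{k\up}\rangle$.
It combines spin-reflection positivity~\cite{lieb} with the energy--entropy
balance inequality~\cite{eeb}. The latter is used as a constraint on thermal
states in Ref.~\cite{ffs}.

\medskip\noindent{\bf Lemma 3.} {\it Let $\phi=1+\theta$ with
$\theta_k\ge0$, and let $r_k>0$. Then}
\begin{equation}\label{kms}
U\sum_x\big\langle n_\up(\phi_x)n_\dn(\phi_x)-n_{x\up}n_{x\dn}\big\rangle
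\ge4\sum_k\theta_k\big[(1-n_k)(1+\ln r_k-\xi_k)-r_kn_k\big].
\end{equation}

\noindent{\it Proof.} Let $O_\sigma=n_\sigma(\phi_x)-n_{x\sigma}$. By spin
symmetry the expectation on the left equals
$\langle O_\up O_\dn\rangle+2\langle O_\up n_{x\dn}\rangle$. The first term
is nonnegative, because the auxiliary-field representation above writes it
as an average of squares of real traces. In the second term we expand
$O_\up$ and drop $\langle n_\up(\theta_x)n_{x\dn}\rangle\ge0$. The left side
of Eq.~(\ref{kms}) is thus at least $4\sum_k\theta_kv_k$. Here
$v_k=\re\langle j_k^\dagger c_{k\up}\rangle$, and $j_k$ is the Fourier
transform of $Un_{x\dn}c_{x\up}$.

The spectral measure for adding a particle of momentum $k$ has total weight
$1-n_k$. In a Gibbs state the integral of $e^{-\omega}$ against it is $n_k$.
Its first moment is
\[
\langle c_{k\up}[H-\mu N,c^\dagger_{k\up}]\rangle
=\xi_k(1-n_k)-U\langle n_{x\dn}\rangle+v_k .
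\]
By Jensen's inequality this is at least $(1-n_k)\ln[(1-n_k)/n_k]$. That
quantity is at least $(1-n_k)(1+\ln r_k)-r_kn_k$, since $\ln x\ge1-1/x$.
As $U\langle n_{x\dn}\rangle\ge0$, Eq.~(\ref{kms}) follows. $\square$

\subsection*{The critical pressure}

We now prove Theorem 1. Take $h_0^2=13/4$. As $l\to0$, $P_l^*$ converges
locally uniformly to $P_0+W$, where $P_0$ is the ideal gas pressure. Insert
the product formula for $\cosh$ in Eq.~(\ref{crit}), and use
$\int_k(y^2+\xi^2)^{-1}=2\sqrt\pi\,\re\sqrt{\mu+iy}/y$. With
$\hat\zeta(x)=(1-2^{1-x})\zeta(x)$ we obtain
\begin{align}
W(\mu)&=2\hat\zeta(\tfrac12)h_0^2-\sum_{\omega=\pi,3\pi,\dots}w_\omega(\mu),
\qquad 2\hat\zeta(\tfrac12)h_0^2=3.9318\ldots,\\
w_\omega(\mu)&=8\sqrt\pi\int_{\sqrt{\omega^2-h_0^2}}^{\omega}
\re\sqrt{\mu+iy}\;dy-h_0^2\sqrt{8\pi/\omega}.
\end{align}
The integrand increases with $\mu$ and is convex for $\mu<y/\sqrt3$. Since
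$y>2.57$, the function $W$ is decreasing and concave for $\mu\le1.2$.

The integrand has the primitive $\frac23\im(\mu+iy)^{3/2}$. At
$\mu=-1,\ 0.6,\ 1.2$ this gives $w_\pi=-1.0783,\ 1.5031,\ 2.6301$, to four
decimals. For $\omega\ge3\pi$ and $\mu\ge0$ we use
\[
\re\sqrt{\mu+iy}\le\sqrt{\frac y2}\Big(1+\frac\mu{2y}+\frac{\mu^2}{8y^2}\Big),
\qquad
\frac{\omega^p}{y^p}\le1+0.53\,p\,\frac{\omega^2-y^2}{\omega^2}
\quad(0<p\le\tfrac52).
\]
Integrating over $\omega^2-y^2$ and summing over $\omega$ gives
\[
\sum_{\omega\ge3\pi}w_\omega\le0.042+1.013\mu+0.013\mu^2 .
\]
For $\mu<0$ the value at $\mu=0$ is an upper bound. Hence
\[
W(-1)>4.96,\qquad W(0.6)>1.773,\qquad W(1.2)>0.024 .
\]

The ideal pressure is $P_0=2\sum_j\hat\zeta(\frac52-j)\mu^j/j!$ for
$|\mu|<\pi$. Its quartic coefficient is $0.0098\ldots$. The functional
equation of $\zeta$ bounds the modulus of the $j$th coefficient by
$0.0021\,\pi^{5-j}$ for $j\ge5$. So for $|\mu|\le1.2$, $P_0$ is at least its
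cubic Taylor polynomial, which to four decimals is
\[
1.7344+1.5303\mu+0.6049\mu^2+0.1267\mu^3 .
\]
Add to this the chords of $W$. The resulting cubics have minima above $4.61$
on $[-1,0.6]$, near $\mu=0.35$, and above $4.59$ on $[0.6,1.2]$, near
$\mu=0.89$.

For $\mu\le-1$ the product formula shows that the lattice version of $W$ is
at least its value at $\mu=-1$. Thus $P_l^*>4.58$ for all $\mu\le1.2$ when
$l$ is small.

Define $\mu_l$ by $P_l(\mu_l)=4.58$. Attraction raises the pressure and
$P_0(1.2)>4.6$, so $\mu_l<1.2$. Equation~(\ref{crude}) gives $\mu_l>-3$. By
Lemma 1, a superfluid has $\mu>\mu_l$. This proves the pressure bound.

\subsection*{The critical density}

Since $P_l$ is convex, a superfluid is at least as dense as any equilibrium
state at $\mu_l$. It remains to show that such a state has $n\ge2.4$.

We apply Lemmas 2 and 3 to the Gibbs state at $\mu=\mu_l$, with $\beta=1/4$,
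$\phi=1+\theta$, and
\[
\alpha=2.2+\ln r-\eps,\qquad \xi'=\eps+16.8-2\theta(\alpha+r).
\]
On each interval $j\le\eps<j+1$ with $j\le4$, the functions $\theta,r,\eta$
are the constants in Table~\ref{tab}. For $\eps\ge5$ we set $\theta=0$ and
use Eq.~(\ref{tail}) with $t=4$, $\eps_1=5$ and $\eta_1=11.2$.

\begin{table}[t]
\caption{\label{tab}Parameters on $j\le\eps<j+1$. The interval has measure
$m_j$ under $\int_k$ and mean energy $\bar\eps_j$. The last two columns give
$\Phi$ of Eq.~(\ref{phi}) at its two ends, rounded upward.}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$j$&$\theta$&$r$&$\eta$&$m_j$&$\bar\eps_j$&$\Phi(j)$&$\Phi(j+1)$\\ \hline
0&0.70&3.2&6.1&0.75225&0.60000&$-1.784$&$-1.387$\\
1&0.55&5  &6.3&1.37544&1.52815&$-1.185$&$-0.812$\\
2&0.35&9  &6.4&1.78113&2.51675&$-0.621$&$-0.363$\\
3&0.17&17 &7.0&2.10920&3.51193&$-0.237$&$-0.105$\\
4&0.04&43 &8.8&2.39242&4.50927&$-0.037$&$-0.009$\\
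\end{tabular}
\end{ruledtabular}
\end{table}

The hypothesis of Lemma 2 holds, because the table and Eq.~(\ref{t1}) give
\[
\int_k\Big(\frac{\phi^4}\eta-\frac1\eps\Big)
\le4.098-4\sqrt{5/\pi}+0.931<-0.017 .
\]
Since $\mu<1.2$, the bracket in Eq.~(\ref{kms}) is at least
$\alpha-(\alpha+r)n_k-(1.2-\mu)$. Our choice of $\xi'$ cancels the unknown
occupations $n_k$ in $\langle H'\rangle$. Along a subsequence $V\to\infty$,
\[
\limsup\frac{\langle H'\rangle}V
\le e+16.8\,n-4\int_k\theta\alpha+4(1.2-\mu)\int_k\theta .
\]
The Gibbs variational principle gives
$Vs\le\beta\langle H'\rangle+\ln\Tr e^{-\beta H'}$. With Lemma 2 this becomes
\begin{align}
s&\le\frac e4+4.2\,n+(1.2-\mu)\int_k\theta+\int_k\Phi,\label{ent}\\
\Phi&=\ln\big[1+2e^{-\xi'/4}+e^{-(\xi'-\eta)/2}\big]-\theta\alpha .\label{phi}
\end{align}

We evaluate the integrals as $l\to0$. The table gives $\int_k\theta<2.361$.
On each of the five intervals $\xi'$ and $\alpha$ are linear in $\eps$, so
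$\Phi$ is convex and lies below its chord. These intervals contribute at most
\[
\sum_{j=0}^4 m_j\big[(j+1-\bar\eps_j)\Phi(j)+(\bar\eps_j-j)\Phi(j+1)\big]<-3.801 .
\]
For $\eps\ge5$ we have $\Phi\le2e^{-4.2-\eps/4}+e^{-5.3}(11.2/\eta)^2$.
Jensen's inequality gives
$\int_5^\infty\sqrt\eps\,e^{-\eps/4}d\eps\le12e^{-5/4}$, so the first term
contributes less than $0.1165$. By Eq.~(\ref{t2}) the second contributes less
than $0.4445$. Hence $\int_k\Phi<-3.24$.

Suppose that $n<2.4$ along a sequence $l\to0$. Pass to a limit point, where
$P=4.58$, $n\le2.4$ and $-3\le\mu\le1.2$. Inserting Eq.~(\ref{virial}) in
Eq.~(\ref{ent}) gives
\[
12.97<\frac{17}8P-\int_k\Phi\le(\mu+4.2)\,n+(1.2-\mu)\int_k\theta
\le5.4\times2.4=12.96 .
\]
This contradiction proves Theorem 1. $\square$

\subsection*{The order of the transition}

To prove Theorem 2, let $\chi_k=e^{-\kappa\eps_k}$ with $\kappa>0$, and add
two fields:
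\[
Z_\chi(\delta,h)=\Tr\exp\Big[-H+\mu N+\delta\sum_{k,\sigma}\chi_kn_{k\sigma}
+h\sum_k\chi_k(c_{-k\dn}c_{k\up}+{\rm h.c.})\Big].
\]
In Eq.~(\ref{poly}) this replaces $D$ by $D-\tau\delta\chi$ and adds
$i\tau h\chi$ to both diagonal blocks; the sign of $h$ is immaterial. The
added matrix has positive definite imaginary part in the convex cone
$\re h>|\im\delta|$. The induction in Lemma 1 then works for
$\im z_X,\im w_X\ge0$, and in particular at $z=w=0$. Since $Z_\chi>0$ at real
points, Hurwitz's theorem shows that $Z_\chi\ne0$ throughout the cone.

The function $F=V^{-1}\ln[Z_\chi(\delta,h)/Z_\chi(0,0)]$ is therefore
analytic there. For Hermitian $A,B$ one has $|\Tr e^{A+iB}|\le\Tr e^A$. It
follows that $\re F\le C(|\delta|+|h|)$, and that $|F|$ obeys the same bound
at real points. The constant $C$ is independent of $l$ and of large $V$,
because $\int_k\chi$ converges. These functions form a normal family. Any
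limit $F$ as $V\to\infty$ and $l\to0$ is analytic and obeys the same bounds.

The bounds are also unchanged when $F(\delta,h)$ is replaced by
$F(t\delta,th)/t$. At real points this ratio converges as $t\downarrow0$, by
convexity. Vitali's theorem shows that the limit is analytic in the cone.

Coexistence of finitely many phases means that infinitesimal fields select
among them, so that for real $\delta$ and $h>0$
\begin{equation}\label{coex}
\lim_{t\downarrow0}\frac{F(t\delta,th)}t
=\max_i\big(n_i^\chi\,\delta+\Delta_i^\chi\,h\big).
\end{equation}
Here $n_i^\chi=2\int_k\chi_kn_k$ in phase $i$, and $\Delta_i^\chi\ge0$ is its
pair amplitude conjugate to $h$. At $h=1$ the right side is a maximum of
finitely many affine functions of $\delta$. It can be analytic on the whole
real line only if all the slopes $n_i^\chi$ agree.

It remains to let $\kappa\to0$. Repeat the derivation of Eq.~(\ref{crude})
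with $\xi$ lowered by $\frac14\ln K$ for $\eps>K$. The resulting pressure
bound is uniform in $K$, because $\int_{k:\,\eps>K}\eta^{-2}=O(K^{-1/2})$. By
the Gibbs variational principle, the density of particles with $\eps>K$ is
$O(1/\ln K)$, uniformly in $l$. Hence $n_i^\chi$ tends to the density of
phase $i$, and all these densities agree. Equation~(\ref{virial}) then gives
equal entropies and energies. $\square$

\bigskip
In summary, the unitary Fermi gas has no pair order above $0.733\,\eps_F$,
and no coexistence of finitely many phases can produce a latent heat or a
density jump. The temperature bound is free of statistical and finite-size
errors, but it lies a factor of four to five above the numerical and
experimental estimates and does not improve their precision. We have not
proved that $T_c>0$. Theorem 2 leaves open a continuum of coexisting phases,
and also a jump of the order parameter without latent heat.

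\end{document}
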